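\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\D}{\mathsf D}
\newcommand{\FH}{\mathcal FH^1}
\newcommand{\FHc}{\mathcal F\dot H^{1/2}}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
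\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Trapping and vanishing for mass-subcritical NLS]
{A trapping--vanishing dichotomy for mass-subcritical nonlinear Schr\"odinger equations and the behavior of minimal non-scattering solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large solutions, without symmetry, of the focusing mass-subcritical nonlinear Schr\"odinger equation in all dimensions and of the quadratic Schr\"odinger system in three dimensions. We show that a solution with data in $\FH$ is either trapped, in the sense that its potential energy stays away from zero for all large times, or vanishes in time average at a universal polynomial rate. Moreover, trapping is an open condition. For the system we also prove the dichotomy in the scaling critical weighted space. It follows that the minimal non-scattering solutions of Hamano and Masaki, and that of Masaki in $\FH$, vanish in time average and so contain no soliton. The main tool is a virial inequality whose weight is selected at each time by a convex clustering problem.
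\end{abstract}

\maketitle

\section{Introduction}

We study the three-dimensional quadratic system
\begin{equation}\tag{SYS}\label{SYS}
 i\partial_tu+\Delta u=-2v\bar u,\qquad i\partial_tv+\tfrac12\Delta v=-u^2,\qquad (t,x)\in\R\times\R^3,
\end{equation}
together with the focusing mass-subcritical equation
\begin{equation}\tag{NLS}\label{NLS}
 i\partial_tu+\Delta u=-|u|^pu,\qquad (t,x)\in\R\times\R^d,\quad d\ge1,\quad 0<p<4/d.
\end{equation}
Both can be written as
\[
 i\partial_t\bu+L\bu=-N(\bu),\qquad (L\bu)_j=\frac1{2m_j}\Delta u_j,\qquad N_j=\frac{\partial G}{\partial\bar u_j}.
\]
For \eqref{NLS} we take $\bu=u$, $m_1=\frac12$ and $G=\frac2{p+2}|u|^{p+2}$. For \eqref{SYS} we take $\bu=(u,v)$, $(m_1,m_2)=(\frac12,1)$, $G=2\Re(u^2\bar v)$ and $(d,p)=(3,1)$. The conserved mass and energy are
\[
 \sum_jm_j\norm{u_j}_2^2\qquad\text{and}\qquad \sum_j\frac1{2m_j}\norm{\nabla u_j}_2^2-\int G(\bu)\,dx .
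\]

We use two spaces of data. The first is $\FH=\{f:(1+|x|)f\in L^2\}$, in which both models are globally well-posed. The second, used for \eqref{SYS}, is the scaling critical space $\FHc=\{f:|x|^{1/2}f\in L^2\}$. There solutions are understood as in \cite{HM}, and their mass and energy may be infinite. A solution \emph{scatters} if $e^{-itL}\bu(t)$ converges in the space of data as $t\to+\infty$.

\subsection{Minimal non-scattering solutions}
At the mass-critical power, the smallest solution that fails to scatter is the ground state \cite{Dod}. Below this power the ground state is orbitally stable \cite{CL} and cannot play this role. For $p$ above the Strauss exponent, Masaki \cite{M1} constructed a minimal non-scattering solution of \eqref{NLS} in $\FH$ and showed that it is not a standing wave. He treated critical weighted spaces in \cite{M2}. Hamano and Masaki \cite{HM} studied the transition for \eqref{SYS} through the threshold
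\[
 \ell_{v_0}=\inf\{\norm{u_0}_{\FHc}:\ \text{the solution with data }(u_0,v_0)\text{ does not scatter}\}.
\]
They obtained minimizers for $\ell_0$ when it is finite, for $\ell_{v_0}$ when $\ell_{v_0}<\ell_0$, and for thresholds $\ell_f$ defined by an increasing function $f$ of the norms of both components.

These solutions are produced by compactness, which does not describe their evolution. The available information on their large time behavior is the divergence of norms that control scattering; see \cite{HM,KMMV,BFGV}. In particular, it has been left open whether a minimal solution can converge to radiation plus unstable solitons, as threshold solutions do in mass-supercritical problems \cite{NS}. The energy does not answer this question. Negative energy excludes scattering, but radiation can make the total energy as large as we like.

\subsection{Solutions of arbitrary size}
Behind this lies a question on general solutions: can a solution that has stayed concentrated for a long time still disperse? Weak forms of soliton resolution for large data are proved in \cite{Tao1,Tao2,Jia}; see also \cite{SW} and the conditional result \cite{HJW}. The nonlinearities in \cite{Tao1,Tao2,Jia,HJW} are mass-supercritical at small amplitude, so that a piece of the solution that is small in $H^1$ scatters. In our range there are solitons of arbitrarily small $H^1$ norm, and the mass does not bound the number of nonlinear pieces. Apart from the integrable case $(d,p)=(1,2)$, we are not aware of an earlier dichotomy that covers all large localized data.

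We answer both questions by means of the following quantity. Put $J_j=x+i\frac t{m_j}\nabla$ and
\[
 K(t)=\sum_j\frac{m_j}{2t^2}\norm{J_ju_j(t)}_2^2,\qquad V(t)=\int G(\bu(t))\,dx,\qquad B(t)=V(t)-K(t).
\]
Thus $-t^2B$ is the pseudo-conformal energy. We call $B$ the \emph{binding energy}. It tends to zero for a scattering solution. For a soliton it tends to minus the energy in the rest frame, which is positive.

\begin{definition}
A forward global solution is \emph{trapped} if $\liminf_{t\to\infty}\norm{\bu(t)}_{p+2}>0$. It \emph{vanishes} if $\frac1T\int_T^{2T}\norm{\bu(t)}_{p+2}^{p+2}\,dt\to0$ as $T\to\infty$.
\end{definition}

\subsection{Main results}
Set
\[
 \gamma=\frac{2p}{4-dp+2p}\in(0,1).
\]
Our first theorem is a nonlinear counterpart of the RAGE theorem of linear scattering theory.

\begin{theorem}[Dichotomy]\label{T:main}
Let $\bu$ solve \eqref{NLS} or \eqref{SYS} with data $\bu_0\in\FH$. Then $B_\infty=\lim_{t\to\infty}B(t)$ exists in $[0,\infty)$ and is a lower semicontinuous function of $\bu_0\in\FH$. We have
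\begin{equation}\label{E:Bbound}
 B(t)\le C\,(B_\infty+t^{-\gamma})\qquad(t\ge1),
\end{equation}
where $C$ depends only on the model and on an upper bound for the mass. Furthermore:
\begin{enumerate}
\item If $B_\infty>0$, then $\bu$ is trapped, and $\liminf_{t\to\infty}V(t)\ge B_\infty$.
\item If $B_\infty=0$, then $\bu$ vanishes, and
\[
 \frac1T\int_T^{2T}\bigl(K(t)+|V(t)|\bigr)\,dt\lesssim_{\bu_0}T^{-\gamma}\qquad(T\ge1).
\]
\end{enumerate}
In particular, the data of trapped solutions form an open subset of $\FH$.
\end{theorem}

So a solution of \eqref{NLS} that decays in $L^{p+2}$ along a single sequence of times satisfies $\frac1T\int_T^{2T}\norm u_{p+2}^{p+2}\,dt\lesssim T^{-\gamma}$. For \eqref{SYS} the corresponding bound is $\frac1T\int_T^{2T}\norm\bu_3^4\,dt\lesssim T^{-2/3}$. In the other direction, a solution that contains a soliton remains trapped after any small perturbation, however unstable the soliton and however large the radiation. By \eqref{E:Bbound}, trapping can be verified at a finite time: it holds if and only if $B(t)>Ct^{-\gamma}$ for some $t\ge1$.

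The next theorem locates the part of the solution that does not decay. Let
\[
 \mu_t=t^d\sum_jm_j|u_j(t,ty)|^2\,dy
\]
be the distribution of mass in the variable $y=x/t$.

\begin{theorem}[Localization along rays]\label{T:rays}
In the setting of Theorem \ref{T:main}, $\mu_t$ converges weakly to a measure $\mu_\infty$ of the same total mass. Let $\mathcal A_\delta$ be the finite set of atoms of $\mu_\infty$ of mass at least $\delta$. Then
\[
 \limsup_{t\to\infty}\int_{\operatorname{dist}(x/t,\mathcal A_\delta)\ge\eps}|\bu(t,x)|^{p+2}\,dx\le C_{\bu_0}\,\delta^{p/2}\qquad\text{for all }\delta,\eps>0 .
\]
Hence $\norm{\bu(t)}_{p+2}\to0$ if $\mu_\infty$ has no atom, and a trapped solution carries a positive mass along some ray $x=yt+o(t)$.
\end{theorem}

The minimizers of \cite{HM} are only known to lie in $\FHc$, where $K$ may be infinite. We therefore extend the dichotomy to this space.

\begin{theorem}[Dichotomy in the critical space]\label{T:crit}
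Every solution of \eqref{SYS} with data $\bu_0\in\FHc$ is forward global. The limit
\[
 B_\infty=\lim_{t\to\infty}\frac1{2t^2}\int_1^tsV(s)\,ds
\]
exists in $[0,\infty)$ and is lower semicontinuous on $\FHc$. If $B_\infty>0$, then $\bu$ is trapped. If $B_\infty=0$, then $\bu$ vanishes, and
\begin{equation}\label{E:critrate}
 \frac1T\int_T^{2T}\norm{\bu(t)}_3^4\,dt\lesssim_{\bu_0}T^{-1/15}\qquad(T\ge1).
\end{equation}
\end{theorem}

The two definitions of $B_\infty$ agree on $\FH$, by \eqref{E:pc} below.

\begin{corollary}[Behavior at the threshold]\label{C:thr}
\mbox{}
\begin{enumerate}
\item A solution of \eqref{SYS} whose data lie in the $\FHc$-closure of the scattering set is forward global and satisfies \eqref{E:critrate}. This applies to every minimizer for $\ell_0$, $\ell_{v_0}$ or $\ell_f$ in \cite{HM}.
\item The minimal non-scattering solution of \eqref{NLS} in \cite[Theorem 1.3]{M1} satisfies
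\begin{equation}\label{E:rate}
 \frac1T\int_T^{2T}\norm{u(t)}_{p+2}^{p+2}\,dt\lesssim T^{-\gamma}.
\end{equation}
\item Let $\max(\frac2d,\frac4{d+2})<p<\frac4d$ and $\Sigma=H^1\cap\FH$. For every $\psi\in\Sigma\setminus\{0\}$ there is $c>0$ such that the solution of \eqref{NLS} with data $c\psi$ satisfies \eqref{E:rate} but does not scatter in $\Sigma$.
\end{enumerate}
\end{corollary}

Thus no soliton occurs on the boundary of the scattering set. The passage from scattering to trapping always goes through a third kind of solution, which vanishes without scattering.

\begin{remark}
As in the RAGE theorem, vanishing is asserted in time average. We do not exclude rare returns of concentration near the atoms of $\mu_\infty$. We do not identify an asymptotic profile of the minimal solutions, and we do not prove that our rates are optimal. Theorem \ref{T:crit} uses the algebraic structure of \eqref{SYS}, so it does not cover the minimizer of \cite{M2}.
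\end{remark}

Let us describe the proof. The derivative $tB'(t)$ is the virial functional of the pseudo-conformal transform of $\bu$. We show that its time average is nonnegative up to an error that decays like a power of $t$. This requires a bounded virial weight that is exactly quadratic near every concentration of mass, although the concentrations move, merge and split in an unknown way. For $N$-body Hamiltonians a similar role is played by the vector field of Graf \cite{Gr}, from which Derezi\'nski \cite{De} derived the existence of asymptotic velocities. We have no fixed list of particles, and we obtain the weight instead by minimizing a variant of the sum-of-norms clustering functional of data analysis. The fact that this functional fuses any set whose diameter is small compared with its mass is borrowed from that subject \cite{CGR,DM}. Since the minimum is an infimum of ordinary virial quantities, we never have to differentiate the weight in time. For Theorem \ref{T:crit} we add the $I$-method with a correction term \cite{CKSTT} and a splitting of infinite mass data as in \cite{VV}.

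Section \ref{S:pre} contains notation and standard identities. In Section \ref{S:vir} we construct the weight and prove the virial inequality. Theorems \ref{T:main} and \ref{T:rays} are proved in Section \ref{S:main}, Theorem \ref{T:crit} in Section \ref{S:crit}, and Corollary \ref{C:thr} in Section \ref{S:cor}.

\section{Preliminary}\label{S:pre}

\subsection{Notations}
We put
\[
 \theta=\frac{dp}4\in(0,1),\qquad\beta=2-2\theta,\qquad\nu=1-\frac{2\theta}{p+2}\in(0,1).
\]
Then $\gamma\nu=\frac p{p+2}$. Also $\gamma<2\theta$, because $d(4-dp)+2dp>4$. The letter $M$ denotes an upper bound for the mass, and constants may depend on it. The norm of a matrix is the operator norm.

We write $\D=t\partial_t$, so that $\D(\D+1)F=t(tF)''$. For $\omega\in C_c^\infty((1,2))$ with $\omega\ge0$ and $\int\omega=1$, we define the average
\[
 \overline F(T)=\int F(Ts)\omega(s)\,ds .
\]
Constants may depend on $\omega$, which is fixed unless stated otherwise. Averaging commutes with $\D$, and $|\D^k\overline F(T)|\lesssim_k\sup_{[T,2T]}|F|$. If $\operatorname{supp}\omega\subset(1,1+h)$, then $|F(T)-\overline F(T)|\le h\sup_{t\ge T}|\D F|$. Therefore
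\begin{equation}\label{E:taub}
 \text{if $\D F$ is bounded and $\overline F$ converges for every $\omega$, then $F$ converges as $t\to\infty$.}
\end{equation}
The same holds uniformly over a family of functions $F$.

\subsection{The pseudo-conformal transform}
Both models are globally well-posed in $L^2$ \cite{Ts,HOT}. The solution depends continuously on the data in the admissible Strichartz norms on bounded intervals, and hence in $L^{p+2}_{t,\mathrm{loc}}L^{p+2}_x$. For $\bu_0\in\FH$ we have $J_ju_j\in C(\R;L^2)$. Define $U$ for $t>0$ by
\[
 u_j(t,x)=t^{-d/2}e^{\frac{im_j|x|^2}{2t}}U_j(t,x/t).
\]
With $\tau=-1/t$, so that $\partial_\tau=t^2\partial_t$, the function $U$ is an $H^1$ solution of
\begin{equation}\label{E:U}
 i\partial_\tau U+LU=-t^\beta N(U).
\end{equation}
We refer to \cite[Chapter 7]{Caz} for these facts. They hold for \eqref{SYS} because $m_2=2m_1$. In terms of $U$,
\[
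 \mu_t=\sum_jm_j|U_j|^2dy,\qquad K=t^{-2}\sum_j\frac{\norm{\nabla U_j}_2^2}{2m_j},\qquad V=t^{-2\theta}\int G(U)\,dy .
\]
The energy identity for \eqref{E:U} is the pseudo-conformal law
\begin{equation}\label{E:pc}
 t^2B(t)=-\sum_j\frac{m_j}2\norm{xu_{0,j}}_2^2+\beta\int_0^tsV(s)\,ds .
\end{equation}
It shows that $B$ depends continuously on $\bu_0\in\FH$, locally uniformly in $t>0$, and that
\begin{equation}\label{E:DB}
 \D B=\beta V-2B=2(K-\theta V)=\beta K-2\theta B .
\end{equation}

\subsection{Some identities and estimates}
Let $A_\alpha(t)=\int\alpha\,d\mu_t$. If $\alpha$ and its derivatives up to order four are bounded, then $A_\alpha$ is $C^2$ and the local virial identities for \eqref{E:U} read
\begin{equation}\label{E:virial}
 \D A_\alpha=t^{-1}\sum_j\Im\int\overline{U_j}\,\nabla\alpha\cdot\nabla U_j\,dy,\qquad \D(\D+1)A_\alpha=\cQ_\alpha,
\end{equation}
where
\[
 \cQ_\alpha=t^{-2}\sum_j\frac1{m_j}\int\Bigl(\nabla^2\alpha(\nabla U_j,\nabla\overline{U_j})-\tfrac14\Delta^2\alpha\,|U_j|^2\Bigr)dy-\frac p2\,t^{-2\theta}\int\Delta\alpha\;G(U)\,dy .
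\]
The first identity only requires $\alpha\in C^1_b$. The expression $\cQ_\alpha$ depends only on $\nabla^2\alpha$, and \eqref{E:DB} says that
\begin{equation}\label{E:QB}
 \cQ_{|y|^2/2}=\D B .
\end{equation}

The Gagliardo--Nirenberg inequality gives $|V|\lesssim\norm\bu_{p+2}^{p+2}\lesssim K^\theta$. We also need its local form.

\begin{lemma}\label{L:GN}
Let $\mathcal O$ be a union of cubes $Q$ of diameter $r$ from a grid, each with $\mu_t(Q)\le\delta$. Then
\[
 t^{-2\theta}\int_{\mathcal O}|U|^{p+2}dy\lesssim\delta^{p/2}\bigl(K+(tr)^{-2}\bigr)^\theta .
\]
\end{lemma}

\begin{proof}
On each cube, $\int_Q|U|^{p+2}\lesssim\mu_t(Q)^{p/2}\,\mu_t(Q)^{1-\theta}\bigl(\int_Q|\nabla U|^2+r^{-2}|U|^2\bigr)^\theta$. Sum over the cubes by H\"older's inequality.
\end{proof}

\section{A virial inequality with an adapted weight}\label{S:vir}

Throughout this section $\phi\in C_b^2(\R^d)$ satisfies $\norm{\nabla^2\phi}_\infty\le\frac12$, and $\varphi=\frac12|y|^2+\phi$. Only $\phi=0$ is needed for Theorems \ref{T:main} and \ref{T:crit}.

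\subsection{Construction of the weight}

\begin{lemma}\label{L:weight}
Let $R>0$. There is a functional $\Psi$ on the set of nonnegative measures on $\R^d$ of mass at most $M$, with $|\Psi|\le R^2M$, that has the following property. For each such measure $\mu$ there is a convex function $b$ with $0\le\nabla^2b\le3$ such that
\begin{enumerate}
\item $a:=\varphi-b$ satisfies $|a|\le R^2$;
\item $\Psi(\tilde\mu)\le\Psi(\mu)+\int a\,d(\tilde\mu-\mu)$ for every $\tilde\mu$ of mass at most $M$;
\item if $\Omega$ is a ball with $\operatorname{diam}\Omega\le\frac R{3M}\mu(\Omega)$, then $\nabla b$ is constant $\mu$-a.e.\ on $\Omega$.
\end{enumerate}
In particular, $|\Psi(\tilde\mu)-\Psi(\mu)|\le R^2\norm{\tilde\mu-\mu}_{TV}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the functional.} The Legendre transform $\varphi^*$ satisfies $\frac23\le\nabla^2\varphi^*\le2$. Hence $q(y,z):=\varphi(y)+\varphi^*(z)-y\cdot z$ satisfies
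\[
 \tfrac13|z-\nabla\varphi(y)|^2\le q(y,z)\le|z-\nabla\varphi(y)|^2 .
\]
Let $\kappa=\frac R{3M}$ and $\Gamma(z)=-\kappa Re^{-|z|/R}$. The kernel $-\Gamma$ is positive definite, since its Fourier transform is positive. By differentiating in $|z|$ we see that
\begin{equation}\label{E:Gamma}
 \Gamma(z)+\frac{|z|^2}{6M}\ \text{ is convex,}\qquad\Gamma(z)-\Gamma(0)\ge\kappa|z|-\frac{|z|^2}{6M}.
\end{equation}
For maps $\zeta\in\nabla\varphi+L^2(\mu;\R^d)$ define
\[
 \cJ_\mu(\zeta)=\int q(y,\zeta(y))\,d\mu(y)+\frac12\iint\Gamma(\zeta(y)-\zeta(y'))\,d\mu(y)\,d\mu(y').
\]
For $h\in L^2(\mu;\R^d)$ the quadratic form $2M\norm h_{L^2(\mu)}^2-\iint|h(y)-h(y')|^2d\mu\,d\mu$ is nonnegative. With \eqref{E:Gamma}, this shows that $\cJ_\mu(\nabla\varphi+h)-\frac16\norm h_{L^2(\mu)}^2$ is convex in $h$. As $\cJ_\mu$ is continuous, it has a minimizer $\zeta$. We set $\Psi(\mu)=\cJ_\mu(\zeta)$. Since $q\ge0$, and by comparison with $\nabla\varphi$, we have $-R^2M/6\le\Psi(\mu)\le0$.

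\emph{Step 2: the weight.} Let $\pi$ be the image of $\mu$ under $\zeta$, and let $w=\Gamma*\pi$. Then $-R^2/3\le w\le0$ and $w+\frac16|z|^2$ is convex. So $\varphi^*+w-\frac16|z|^2$ is convex, and $b:=(\varphi^*+w)^*$ is convex with $\nabla^2b\le3$. Moreover
\[
 a(y)=\varphi(y)-b(y)=\min_z\,[\,q(y,z)+w(z)\,],
\]
and the minimum is attained only at $z=\nabla b(y)$. This gives (1), and it shows that $\nabla b-\nabla\varphi$ is bounded.

Given $\tilde\mu$, let $\tilde\pi$ be its image under $\nabla b$. Expanding $\iint\Gamma(z-z')\,d(\tilde\pi-\pi)\,d(\tilde\pi-\pi)\le0$ gives
\[
 \frac12\iint\Gamma(z-z')\,d\tilde\pi\,d\tilde\pi\le\int w\,d\tilde\pi-\frac12\int w\,d\pi .
\]
Therefore
\begin{equation}\label{E:support}
 \Psi(\tilde\mu)\le\cJ_{\tilde\mu}(\nabla b)\le\int a\,d\tilde\mu-\frac12\int w\,d\pi .
\end{equation}
On the other hand,
\[
 \Psi(\mu)=\int[\,q(y,\zeta)+w(\zeta)\,]\,d\mu-\frac12\int w\,d\pi\ge\int a\,d\mu-\frac12\int w\,d\pi .
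\]
By \eqref{E:support} with $\tilde\mu=\mu$, equality holds here. This proves (2), and it shows that $\zeta=\nabla b$ $\mu$-a.e.

\emph{Step 3: proof of (3).} Let $\bar\zeta$ be the $\mu$-mean of $\zeta$ over $\Omega$, and put
\[
 s=\int_\Omega|\zeta-\bar\zeta|^2d\mu,\qquad\varrho=\iint_{\Omega\times\Omega}|\zeta(y)-\zeta(y')|\,d\mu\,d\mu .
\]
We replace $\zeta$ by $\bar\zeta$ on $\Omega$ and estimate the change in $\cJ_\mu$. The first term changes by
\[
 \int_\Omega[\varphi^*(\bar\zeta)-\varphi^*(\zeta)]\,d\mu+\frac1{2\mu(\Omega)}\iint_{\Omega\times\Omega}(y-y')\cdot(\zeta(y)-\zeta(y'))\,d\mu\,d\mu\le-\frac s3+\frac\kappa2\varrho .
\]
By \eqref{E:Gamma}, the interaction inside $\Omega$ changes by at most $-\frac\kappa2\varrho+\frac{\mu(\Omega)}{6M}s$. By \eqref{E:Gamma} and Jensen's inequality, the interaction between $\Omega$ and $\Omega^c$ changes by at most $\frac{\mu(\Omega^c)}{6M}s$. The total change is at most $-s/6$. Since $\zeta$ is a minimizer, $s=0$.
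\end{proof}

\subsection{The differential inequality}
Fix an even function $\chi\in C_c^\infty(\R^d)$ with $\int\chi=1$ that is positive on the open unit ball and zero elsewhere. Put $\chi_r=r^{-d}\chi(\cdot/r)$.

\begin{lemma}\label{L:diff}
Let $U$ be an $H^1$ solution of \eqref{E:U} of mass at most $M$ on a time interval. Let $r,\delta>0$, and take $R=12Mr/\delta$ in Lemma \ref{L:weight}. Then $F(t)=\Psi(\chi_r*\mu_t)-A_{\chi_r*\phi}(t)$ satisfies
\[
 \D(\D+1)F\le\D B+\mathcal E,\qquad\mathcal E=C(tr)^{-2}+C\delta^{p/2}\bigl(K+(tr)^{-2}\bigr)^\theta,
\]
in the sense of distributions.
\end{lemma}

\begin{proof}
The function $F$ is continuous, because $U\in C_tL^2$. Fix $t_0$. Let $a$ and $b$ be given by Lemma \ref{L:weight} for $\mu=\chi_r*\mu_{t_0}$, and put $b_r=\chi_r*b$ and $\alpha=\chi_r*(a-\phi)$. By (1), all derivatives of $\alpha$ are bounded. By (2),
\[
 F(t)\le F(t_0)+A_\alpha(t)-A_\alpha(t_0)\qquad\text{for all }t.
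\]
Since $a-\phi=\frac12|y|^2-b$, the identities \eqref{E:virial} and \eqref{E:QB} give $\D(\D+1)A_\alpha=\D B-\cQ_{b_r}$.

We claim that $\cQ_{b_r}(t_0)\ge-\mathcal E(t_0)$. The term with $\nabla^2b_r$ is nonnegative by convexity. Since $|\Delta^2b_r|\lesssim r^{-2}$, the second term is $O((t_0r)^{-2})$. For the nonlinear term, take a grid of cubes of diameter $r$. As $|\Delta b_r|\le3d$, Lemma \ref{L:GN} controls the cubes with $\mu_{t_0}(Q)\le\delta$.

Now let $\mu_{t_0}(Q)>\delta$ and $y_0\in Q\cap\operatorname{supp}\mu_{t_0}$. The ball $\Omega=\{|y-y_0|<2r\}$ has $\mu(\Omega)\ge\delta$ and diameter $4r=\frac R{3M}\delta$. By (3), $\nabla b$ is $\mu$-a.e.\ constant on $\Omega$. The density of $\mu$ is positive on $\{|y-y_0|<r\}$, because $y_0\in\operatorname{supp}\mu_{t_0}$. So the continuous function $\nabla b$ is constant on this ball, and $\Delta b_r(y_0)=0$. Since $G(U(t_0))=0$ a.e.\ outside $\operatorname{supp}\mu_{t_0}$, the cube $Q$ does not contribute. This proves the claim.

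Let $f=(\D B+\mathcal E)/t$, a continuous function. We have shown that, at every $t_0$, the function $tF$ is touched from above by a $C^2$ function whose second derivative at $t_0$ is at most $f(t_0)$. If $H''=f+\eps$ with $\eps>0$, then $tF-H-l$ has no interior local minimum for any affine function $l$. Hence $tF-H$ is concave. Letting $\eps\to0$ gives $(tF)''\le f$.
\end{proof}

\begin{proposition}[Almost monotonicity]\label{P:mono}
For every solution with data in $\FH$ and every $T\ge1$,
\begin{equation}\label{E:mono}
 \D\overline B(T)+\D(\D+1)\overline{A_\phi}(T)\ge-CT^{-\gamma\nu}\bigl(\overline K(T)+T^{-\gamma}\bigr)^{1-\nu}.
\end{equation}
The constant depends only on the model, $M$ and $\omega$.
\end{proposition}

\begin{proof}
Fix $T$. Let $X=\overline K(T)+T^{-\gamma}$ and $\eps=T^{-\gamma\nu}X^{1-\nu}$. Then $T^{-1}\le\eps\le X$ and $\eps^{1+p/2}=T^{-p/2}X^\theta$. We apply Lemma \ref{L:diff} with
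\[
 r=T^{-1}\eps^{-1/2},\qquad\delta=(\eps T)^{-1}.
\]
Then $R^2\sim\eps$ and $r^2\le\eps$. Since $\chi$ is even, $|\chi_r*\phi-\phi|\lesssim r^2$. Thus $F=-A_\phi+O(\eps)$, and so
\[
 \D(\D+1)\overline F(T)=-\D(\D+1)\overline{A_\phi}(T)+O(\eps).
\]
For $t\ge T$ we have $(tr)^{-2}\le\eps$. Jensen's inequality gives $\overline{\mathcal E}(T)\lesssim\eps+(\eps T)^{-p/2}X^\theta=2\eps$. Averaging the inequality of Lemma \ref{L:diff} now proves \eqref{E:mono}.
\end{proof}

\section{Proof of Theorem \ref{T:main} and Theorem \ref{T:rays}}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $B\le CK^\theta-K\le C$. By \eqref{E:DB},
\begin{equation}\label{E:incr}
 \D(t^{2\theta}B)=\beta t^{2\theta}K\ge0,
\end{equation}
so $B(t)\ge-|B(1)|t^{-2\theta}$ for $t\ge1$. Then $K=V-B\le CK^\theta+|B(1)|$. Hence $K$, $V$ and $\D B$ are bounded on $[1,\infty)$.

Averaging \eqref{E:DB} gives $\beta\overline K=\D\overline B+2\theta\overline B$. So $\beta\overline K\le2\theta\overline B$ whenever $\D\overline B<0$. Let $\Theta(T)=\max(\overline B(T),0)+T^{-\gamma}$. Proposition \ref{P:mono} with $\phi=0$ now yields
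\[
 \D\overline B\ge-CT^{-\gamma\nu}\Theta^{1-\nu}\qquad(T\ge1).
\]
Since $T^{-\gamma}\le T^{-\gamma\nu}\Theta^{1-\nu}$, the same lower bound holds a.e.\ for $\D\Theta$. Consequently
\begin{equation}\label{E:Theta}
 \Theta(T)^\nu-C_1T^{-\gamma\nu}\quad\text{is nondecreasing on }[1,\infty),
\end{equation}
where $C_1$ depends only on the model, $M$ and $\omega$. As $\Theta$ is bounded and the negative part of $B$ tends to zero, $\overline B$ has a limit in $[0,\infty)$. This holds for every $\omega$, so $B(t)\to B_\infty\ge0$ by \eqref{E:taub}.

By \eqref{E:Theta},
\[
 B_\infty^\nu=\sup_{T\ge1}\,\bigl[\Theta(T)^\nu-C_1T^{-\gamma\nu}\bigr].
\]
On the set of data of mass less than $M$, this is a supremum of continuous functions. So $B_\infty$ is lower semicontinuous. The same formula gives $\Theta(T)\lesssim B_\infty+T^{-\gamma}$. If $B(T)>0$, then \eqref{E:incr} gives $B\ge B(T)/4$ on $[T,2T]$, and hence $B(T)\le4\Theta(T)$. This proves \eqref{E:Bbound}.

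Assertion (1) follows from $\norm\bu_{p+2}^{p+2}\gtrsim V\ge B$. If $B_\infty=0$, then $|B(t)|\lesssim_{\bu_0}t^{-\gamma}$, because $\gamma<2\theta$. By \eqref{E:incr},
\[
 \beta\int_1^{2T}t^{2\theta-1}K\,dt=(2T)^{2\theta}B(2T)-B(1)\lesssim_{\bu_0}T^{2\theta-\gamma}.
\]
Together with $|V|\le K+|B|$ and $\norm\bu_{p+2}^{p+2}\lesssim K^\theta$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rays}]
Constants may now depend on $\bu_0$. Let $\phi$ range over the set $\norm\phi_{C^2_b}\le\frac12$. Since $K$ is bounded, Proposition \ref{P:mono} for $\phi$ and for $-\phi$ gives
\[
 |\D(\D+1)\overline{A_\phi}|\le\D\overline B+CT^{-\gamma\nu}.
\]
The right side does not depend on $\phi$. It is integrable on $[1,\infty)$ with respect to $dT/T$, because $\overline B$ converges. So $(\D+1)\overline{A_\phi}=(T\overline{A_\phi})'$ converges uniformly in $\phi$. It is also uniformly bounded, and hence $\overline{A_\phi}$ converges uniformly in $\phi$. By \eqref{E:virial}, $|\D A_\phi|\lesssim K^{1/2}\lesssim1$. Thus $A_\phi(t)$ converges uniformly in $\phi$, by \eqref{E:taub}.

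Apply this to $c\psi(y/\rho)$ with $\rho\ge1$, where $\psi$ is a smooth cutoff to the exterior of the unit ball and $c$ is a small constant. We find that $\{\mu_t\}_{t\ge1}$ is tight. Therefore $\mu_t$ converges weakly to a measure $\mu_\infty$ of the same mass.

Fix $\delta,\eps>0$. We claim that, for large $t$, every cube of diameter $1/t$ that meets the set $\{\operatorname{dist}(y,\mathcal A_\delta)\ge\eps\}$ has $\mu_t(Q)<\delta$. Otherwise tightness gives times $t_k\to\infty$ and such cubes with $\mu_{t_k}(Q_k)\ge\delta$ that shrink to a point $y_0\notin\mathcal A_\delta$. Then $\mu_\infty(\{y_0\})\ge\delta$, a contradiction. Lemma \ref{L:GN} with $r=1/t$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:crit}}\label{S:crit}

In this section we consider \eqref{SYS}. Thus $\theta=\frac34$, $\beta=\frac12$ and $N(U)=(2U_2\overline{U_1},U_1^2)$, and we write $g=t^{1/2}$ for the coefficient in \eqref{E:U}. Note that
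\[
 \norm{e^{-itL}\bu(t)}_{\FHc}\sim\norm{U(t)}_{\Hh},\qquad\norm{\bu(t)}_3\lesssim t^{-1/2}\norm{U(t)}_{\Hh}.
\]
As a substitute for $B$ we use
\[
 B^\flat(t)=\frac1{2t^2}\int_1^tsV(s)\,ds,\qquad\text{which satisfies}\quad\D B^\flat=\tfrac12V-2B^\flat .
\]
The theorem will follow from a priori estimates that depend only on the critical norm.

\begin{proposition}\label{P:apriori}
Let $\bu$ have Schwartz data, and let $\norm{U(1)}_{\Hh}\le C_0$. There is $C=C(C_0,\omega)$ such that, for $t,T\ge1$,
\begin{align}
 \norm{U(t)}_{\Hh}^2&\le Ct,\label{E:a}\\
 \norm{\bu(t)}_3^4&\le C\bigl(V(t)-B^\flat(t)+Ct^{-1/5}\bigr),\label{E:b}\\
 \D\overline{B^\flat}(T)&\ge-CT^{-1/15}.\label{E:c}
\end{align}
\end{proposition}

For such data $U(t)$ lies in every Sobolev space $H^k$, which justifies the computations below.

\subsection{Low and high frequencies}
Let $P_{\le\Lambda}$ and $P_{>\Lambda}$ be the sharp Fourier cutoffs. Put
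\[
 Z=e^{i(\tau+1)L}P_{\le1}U(1),\qquad W=U-Z .
\]
Then $\norm Z_{\Hh}+\norm{\nabla Z}_2+\norm Z_4+\norm Z_\infty\lesssim C_0$ and $\norm{W(1)}_2\le C_0$. We have $(i\partial_\tau+L)W=-gN(W+Z)$ and $\sum_jm_j\Im(\overline{W_j}N_j(W))=0$. Hence
\[
 \Bigl|\partial_\tau\sum_jm_j\norm{W_j}_2^2\Bigr|\lesssim g\bigl(\norm Z_\infty\norm W_2^2+\norm Z_4^2\norm W_2\bigr).
\]
Since $g=|\tau|^{-1/2}$ is integrable on $(-1,0)$, Gronwall's inequality gives
\begin{equation}\label{E:W}
 \sup_{t\ge1}\norm{W(t)}_2\lesssim_{C_0}1 .
\end{equation}

For $\Lambda\ge1$ define the truncated kinetic energy
\[
 \cK=\int\Bigl(h(\xi)|\widehat{U_1}|^2+2h(\xi/2)|\widehat{U_2}|^2\Bigr)d\xi,\qquad h(\xi)=|\xi|^2-(|\xi|-\Lambda)_+^2 .
\]
Both $h$ and $|\xi|^2-h$ are convex, and $h\sim|\xi|\min(|\xi|,\Lambda)$. From \eqref{E:W} we obtain
\begin{equation}\label{E:interp}
 \norm U_{\Hh}^2\lesssim_{C_0}\Lambda'+\cK/\Lambda'\qquad(1\le\Lambda'\le\Lambda).
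\end{equation}

\subsection{Local estimates}
For a compact interval $I$ in the variable $\tau$, let
\[
 \norm F_Y=\sup_I\norm F_2+|I|^{1/2}\norm{(i\partial_\tau+L)F}_{L^2(I\times\R^3)}.
\]
For a single component, $L$ stands for $\Delta$ or $\frac12\Delta$ accordingly. The Strichartz and Sobolev inequalities give
\begin{equation}\label{E:Str}
 \norm F_{L^4_\tau L^3_y}\lesssim\norm F_Y,\qquad\norm F_{L^4_\tau L^6_y}+\norm F_{L^8_\tau L^4_y}\lesssim\norm{|\nabla|^{1/2}F}_Y .
\end{equation}
Let $\Pi(F_1,F_2)$ denote any bilinear Fourier multiplier in $y$ with measurable symbol bounded by one. Either argument may be replaced by its complex conjugate. Then
\begin{equation}\label{E:bil}
 \norm{\Pi(F_1,F_2)}_{L^2(I\times\R^3)}\lesssim\norm{F_1}_Y\norm{|\nabla|^{1/2}F_2}_Y .
\end{equation}
Indeed, by scaling we may assume $|I|=1$. We extend $e^{-i\tau L}F_1$ and $e^{-i\tau L}|\nabla|^{1/2}F_2$ to $H^1(\R;L^2)$ with comparable norms. These norms depend only on the modulus of the space-time Fourier transform. By Plancherel's theorem, we may therefore assume that these transforms are nonnegative and that the symbol equals one. The norms also control the global Strichartz norms \cite[Lemma 2.9]{Tao3}, so H\"older's inequality $L^4L^3\cdot L^4L^6\subset L^2L^2$ proves \eqref{E:bil}.

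\begin{lemma}\label{L:loc}
There is an absolute constant $c_0\in(0,\frac12)$ with the following property. Let $t_0,\lambda\ge1$, and let $I$ correspond to a $t$-interval that contains $t_0$ and lies in $|t-t_0|\le c_0/\lambda$. Let $U$ and $\widetilde U$ be smooth solutions of \eqref{E:U} whose $\Hh$ norms at $t_0$ are at most $(\lambda t_0)^{1/2}$. Then, with absolute constants,
\begin{gather*}
 \norm{|\nabla|^{1/2}U}_Y\lesssim(\lambda t_0)^{1/2},\qquad\norm{h(\nabla/i)^{1/2}U}_Y\lesssim\cK(t_0)^{1/2},\\
 \norm{|\nabla|^{1/2}(U-\widetilde U)}_Y\lesssim\norm{U(t_0)-\widetilde U(t_0)}_{\Hh}.
\end{gather*}
\end{lemma}

\begin{proof}
The weights $k=|\xi|^{1/2}$ and $k=h^{1/2}$ satisfy $k(\xi_1+\xi_2)\lesssim k(\xi_1)+k(\xi_2)$. By \eqref{E:U} and \eqref{E:bil},
\[
 \norm{k(\nabla/i)U}_Y\lesssim\norm{k(\nabla/i)U(t_0)}_2+t_0^{1/2}|I|^{1/2}\norm{|\nabla|^{1/2}U}_Y\norm{k(\nabla/i)U}_Y .
\]
Here $|I|\lesssim c_0\lambda^{-1}t_0^{-2}$. A continuity argument gives the first bound. The second follows from it, and the third is obtained in the same way.
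\end{proof}

\subsection{An almost conserved pseudo-conformal energy}
For a symbol $\sigma$ put
\[
 \cT_\sigma(F_1,F_2,F_3)=(2\pi)^{-3/2}\iint\sigma(\xi_1,\xi_2)\widehat{F_1}(\xi_1)\widehat{F_2}(\xi_2)\overline{\widehat{F_3}(\xi_1+\xi_2)}\,d\xi_1d\xi_2,
\]
and abbreviate $\cT_\sigma=\cT_\sigma(U_1,U_1,U_2)$. Then $2g\Re\cT_1=t^2V$. The resonance function of the system is
\[
 \Xi=|\xi_1|^2+|\xi_2|^2-\tfrac12|\xi_1+\xi_2|^2=\tfrac12|\xi_1-\xi_2|^2 .
\]
We choose
\[
 \sigma=\Xi^{-1}\Bigl(h(\xi_1)+h(\xi_2)-2h\bigl(\tfrac{\xi_1+\xi_2}2\bigr)\Bigr).
\]
The convexity of $h$ and of $|\xi|^2-h$ gives $0\le\sigma\le1$. Also $\sigma=1$ if $|\xi_1|,|\xi_2|\le\Lambda$. So on the support of $1-\sigma$, two of the frequencies $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ exceed $\Lambda/2$ in size.

From \eqref{E:U} we compute
\[
 \partial_\tau\cK=2g\Im\cT_{\sigma\Xi},\qquad\partial_\tau\cT_\sigma=-i\cT_{\sigma\Xi}+g\mathcal R_\sigma,
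\]
where $\mathcal R_\sigma=2\cT_\sigma(iN_1(U),U_1,U_2)+\cT_\sigma(U_1,U_1,iN_2(U))$. The quantity $\mathcal R_1=i\int(4|U_1U_2|^2-|U_1|^4)\,dy$ is purely imaginary. Therefore
\begin{equation}\label{E:modified}
 \partial_\tau\bigl(\cK-2g\Re\cT_\sigma\bigr)=-2(\partial_\tau g)\Re\cT_\sigma+2g^2\Re\mathcal R_{1-\sigma}.
\end{equation}

\begin{proof}[Proof of \eqref{E:a} and \eqref{E:b}]
Let $\lambda>C_0^2$ be a large constant, and suppose that $\norm{U(t)}_{\Hh}^2\le\lambda t$ on $[1,T]$. Put
\[
 \Lambda=\lambda^{3/2}T^{9/5},\qquad\eta=\lambda^{1/2}T/\Lambda=\lambda^{-1}T^{-4/5},\qquad S=\sup_{[1,T]}\cK .
\]
Replace the Fourier transforms by their moduli and use $\Hh\subset L^3$. Since two frequencies exceed $\Lambda/2$, we get
\[
 |\cT_{1-\sigma}|\lesssim\Lambda^{-1}S(\lambda t)^{1/2},\qquad\text{and so}\qquad g|\cT_{1-\sigma}|+\int_1^T|\cT_{1-\sigma}|\,\partial_tg\,dt\lesssim\eta S .
\]

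To treat the quartic term, divide $[1,T]$ into $O(\lambda T)$ intervals as in Lemma \ref{L:loc}. On each of them, $\mathcal R_{1-\sigma}$ is a sum of $L^2_y$ pairings of $N_j(U)$ with a term $\Pi(U,U)$. We split according to the frequency of $N_j(U)$.

If this frequency exceeds $\Lambda/2$, then each factor of the pairing has an input of frequency above $\Lambda/4$. By \eqref{E:bil} and Lemma \ref{L:loc}, each factor is $O(\Lambda^{-1}S^{1/2}(\lambda t_0)^{1/2})$ in $L^2(I\times\R^3)$. The contribution to $\int_Ig^2|\mathcal R_{1-\sigma}|\,d\tau$ is $O(\eta^2S)$.

Otherwise both inputs of $\Pi$ have frequency above $\Lambda/2$, and \eqref{E:bil} bounds this factor by $O(\Lambda^{-3/2}S)$. By \eqref{E:Str},
\[
 \norm{N(U)}_{L^2(I\times\R^3)}\lesssim|I|^{1/4}\norm U_{L^8L^4}^2\lesssim\lambda^{3/4}t_0^{1/2}.
\]
The contribution is $O(\eta^{3/2}S)$.

The sum over all intervals is $O(\lambda T\eta^{3/2}S)=O(\lambda^{-1/2}T^{-1/5}S)$. We now integrate \eqref{E:modified} and use $\cK(1)\lesssim C_0^2\Lambda$ and $|V(1)|\lesssim C_0^3$. The result is
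\begin{equation}\label{E:almost}
 \bigl|\cK(t)-t^2\bigl(V(t)-B^\flat(t)\bigr)\bigr|\le C(C_0)\Lambda+C\lambda^{-1/2}T^{-1/5}S\qquad(1\le t\le T).
\end{equation}
Since $|V|+|B^\flat|\lesssim\lambda^{3/2}$, it follows for large $\lambda$ that $S\lesssim_{C_0}\lambda^{3/2}T^2$. Then \eqref{E:interp} with $\Lambda'=\lambda^{3/4}T$ gives
\[
 \norm{U(T)}_{\Hh}^2\le C(C_0)\lambda^{3/4}T\le\tfrac12\lambda T,
\]
provided $\lambda=\lambda(C_0)$ is large. By continuity, \eqref{E:a} holds for all $t\ge1$.

From now on $\lambda$ is fixed, and constants may depend on $C_0$. The functions $V$, $B^\flat$ and $\D B^\flat$ are bounded, and \eqref{E:almost} becomes
\begin{equation}\label{E:almost2}
 \cK(t)=t^2\bigl(V(t)-B^\flat(t)\bigr)+O(T^{9/5})\qquad(1\le t\le T,\ \Lambda=\lambda^{3/2}T^{9/5}).
\end{equation}
Take $T=t$. For large $C$, the bounded quantity $k=V-B^\flat+Ct^{-1/5}$ is at least $t^{-2}\cK+t^{-1/5}$. We apply \eqref{E:interp} with $\Lambda'=\min(tk^{1/2},\Lambda)\sim tk^{1/2}$. This gives $\norm\bu_3^2\lesssim t^{-1}\norm U_{\Hh}^2\lesssim k^{1/2}$, which is \eqref{E:b}.
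\end{proof}

\subsection{The virial inequality}
On short intervals we compare $W$ with solutions whose mass and $K$ are under control, and we apply Lemma \ref{L:diff} to those solutions.

\begin{proof}[Proof of \eqref{E:c}]
Since $\D B^\flat$ is bounded, we may assume that $T$ is large. Let $\Lambda=\lambda^{3/2}(3T)^{9/5}$, so that \eqref{E:almost2} holds on $[1,3T]$ and $\cK\lesssim T^2$ there. For $t_0\in[T,2T]$, let $\widetilde U$ be the solution of \eqref{E:U} with $\widetilde U(t_0)=P_{\le\Lambda}W(t_0)$. A tilde marks the quantities associated with $\widetilde U$. By \eqref{E:W}, the masses of $W$ and $\widetilde U$ are at most some $M=M(C_0)$. At time $t_0$,
\[
 \norm{U-\widetilde U}_{\Hh}=\norm{Z+P_{>\Lambda}U}_{\Hh}\lesssim T^{1/10},\qquad\norm{W-\widetilde U}_2=\norm{P_{>\Lambda}U}_2\lesssim T^{-4/5}.
\]

Let $J=[t_0-c,t_0+c]$, where $c=c(C_0)>0$ is so small that Lemma \ref{L:loc} applies. The corresponding $\tau$-interval has length $|I|\sim T^{-2}$, and $\norm{|\nabla|^{1/2}(U-\widetilde U)}_Y\lesssim T^{1/10}$. Hence, on $J$,
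\begin{equation}\label{E:close}
 |V-\widetilde V|\lesssim T^{-2/5},\qquad\norm{W-\widetilde U}_2\lesssim T^{-2/5}.
\end{equation}
The first bound follows from $\Hh\subset L^3$. For the second we use $(i\partial_\tau+L)(W-\widetilde U)=-g(N(U)-N(\widetilde U))$. By \eqref{E:Str}, the right side is $O(T^{1/2}|I|^{3/4}T^{1/2}T^{1/10})=O(T^{-2/5})$ in $L^1_\tau L^2_y$.

Since $\widetilde U(t_0)=P_{\le\Lambda}U(t_0)-Z(t_0)$, the estimate \eqref{E:almost2} gives
\[
 \widetilde K(t_0)\le t_0^{-2}\bigl(\cK(t_0)^{1/2}+C\bigr)^2\le V(t_0)-B^\flat(t_0)+CT^{-1/5}.
\]
So $\widetilde B(t_0)$ is bounded, and $\widetilde B(t_0)\ge B^\flat(t_0)-CT^{-1/5}$. By their differential equations, $\widetilde B$ and $B^\flat$ vary by $O(1/T)$ on $J$. Therefore, on $J$,
\begin{equation}\label{E:compare}
 \widetilde K\lesssim1,\qquad\D\widetilde B=\tfrac12\widetilde V-2\widetilde B\le\D B^\flat+CT^{-1/5}.
\end{equation}

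We apply Lemma \ref{L:diff} to $\widetilde U$ with $\phi=0$ and
\[
 \eps=T^{-1/15},\qquad r=T^{-1}\eps^{-1/2},\qquad\delta=\eps^2 .
\]
Then $R^2\sim T^{-2}\eps^{-5}$ and $\widetilde{\mathcal E}\lesssim\eps$. By \eqref{E:compare}, $\widetilde\Phi(t)=t\Psi(\chi_r*\tilde\mu_t)$ satisfies $\widetilde\Phi''\le(B^\flat)'+C\eps/T$ on $J$. Now define
\[
 \Phi(t)=t\,\Psi\Bigl(\chi_r*\sum_jm_j|W_j(t)|^2\Bigr),
\]
which does not depend on $t_0$. By Lemma \ref{L:weight} and \eqref{E:close}, we have on $J$
\[
 |\Phi|\lesssim T^{-1}\eps^{-5},\qquad|\Phi-\widetilde\Phi|\lesssim TR^2T^{-2/5}\lesssim\eps/T .
\]
Hence, for every $t_0\in[T,2T]$,
\[
 \Phi(t_0+c)+\Phi(t_0-c)-2\Phi(t_0)\le\int_{-c}^c(c-|s|)(B^\flat)'(t_0+s)\,ds+C\eps/T .
\]
Multiply by $\frac{t_0}T\omega(\frac{t_0}T)$ and integrate in $t_0$. Moving the second difference to the test function, we see that the left side is $O(T^{-2}\eps^{-5})=O(\eps)$. Since $(B^\flat)'=O(1/T)$, the right side equals $c^2\D\overline{B^\flat}(T)+O(\eps)$. This proves \eqref{E:c}.
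\end{proof}

\subsection{Completion of the proof}
We use three facts from \cite[Section 3]{HM}.
\begin{itemize}
\item A solution exists on any interval on which the free evolution of its data is smaller than an absolute constant in $L^{3/2,2}_tL^{9/2}_x$.
\item On compact subintervals of the lifespan, $e^{-itL}\bu(t)$ depends continuously on the data in $\FHc$.
\item Schwartz data give the global $H^1$ solution.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:crit}]
To prove global existence, we may rescale so that $T_{\max}>1$. Approximating by Schwartz data, we get \eqref{E:a} on $[1,T_{\max})$. For $t\ge1$, the Sobolev embedding $\dot W^{1/2,18/7}\subset L^{9/2}$, the weighted Strichartz estimate of \cite[Section 2]{HM} and H\"older's inequality in time give
\[
 \norm{e^{i(s-t)L}\bu(t)}_{L^{3/2,2}_s([t,t+l];L^{9/2}_x)}\lesssim l^{1/2}\norm{U(t)}_{\Hh}.
\]
So the solution cannot cease to exist at a finite time.

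By approximation, \eqref{E:a}--\eqref{E:c} now hold for all data in $\FHc$, with constants that are locally uniform in the data. In particular $B^\flat$ and $\D B^\flat$ are bounded, and $\overline{B^\flat}(T)-CT^{-1/15}$ is nondecreasing. By \eqref{E:taub}, $B^\flat$ converges, and
\begin{equation}\label{E:sup}
 B_\infty=\sup_{T\ge1}\,\bigl[\,\overline{B^\flat}(T)-CT^{-1/15}\bigr].
\end{equation}
This shows that $B_\infty$ is lower semicontinuous. By \eqref{E:b},
\begin{equation}\label{E:last}
 \D B^\flat+\tfrac32B^\flat=\tfrac12(V-B^\flat)\ge C^{-1}\norm\bu_3^4-Ct^{-1/5}.
\end{equation}
Integration gives $B^\flat\ge-Ct^{-1/5}$, so $B_\infty\ge0$. If $B_\infty>0$, then \eqref{E:last} gives $\liminf V\ge B_\infty$, and $\bu$ is trapped.

If $B_\infty=0$, then $|\overline{B^\flat}(T)|\lesssim T^{-1/15}$ by \eqref{E:sup} and the lower bound for $B^\flat$. For $T\ge2$, we average \eqref{E:last} and integrate over $T'\in[T/2,2T]$ with respect to $dT'/T'$. This yields
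\[
 \frac1T\int_T^{2T}\norm\bu_3^4\,dt\lesssim\int_{T/2}^{2T}\overline{\norm\bu_3^4}(T')\,\frac{dT'}{T'}\lesssim T^{-1/15}.
\]
For $1\le T\le2$, the bound \eqref{E:critrate} follows from \eqref{E:a}.
\end{proof}

\section{Proof of Corollary \ref{C:thr}}\label{S:cor}

A scattering solution is not trapped. Indeed, $K=O(t^{-2})$ in the case of $\FH$, and $\norm\bu_3=O(t^{-1/2})$ in the case of $\FHc$. So $B_\infty=0$ on the scattering set. Since $B_\infty$ is nonnegative and lower semicontinuous, it is also zero on the closure of this set. It remains to check that the solutions in the statement belong to the closure.

(1) Let $(u_0,v_0)$ be a minimizer for $\ell_{v_0}$, where $v_0=0$ is allowed. By minimality, $(cu_0,v_0)$ scatters for $0<c<1$. For a minimizer of $\ell_f$ the same is true of $(cu_0,cv_0)$, because $f$ is strictly increasing. We let $c\to1$ and apply Theorem \ref{T:crit}.

(2) The data $u_0$ of the solution in \cite{M1} minimize $\norm{u_0}_2^{1-s}\norm{xu_0}_2^s$, where $s=\frac2p-\frac d2$, among the data that fail to scatter in at least one time direction. This quantity is homogeneous of degree one, so $cu_0$ scatters for $0<c<1$. We let $c\to1$ and apply Theorem \ref{T:main}.

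(3) In this range of $p$, the set of data that scatter in $\Sigma$ is open in $\Sigma$ and contains $0$; see \cite{CW} and \cite[Section 7.5]{Caz}. For large $c$ the energy $E$ of $c\psi$ is negative. Then $V(t)\ge-E>0$ for all $t$, so the solution does not scatter. Hence there is a smallest $c>0$ for which $c\psi$ does not scatter. These data lie in the closure of the scattering set, and Theorem \ref{T:main} applies. \qed

\end{document}
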